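\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ang}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{openproblem}[subsection]{Open Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Euler characteristic and $L^p$ cohomology]{Euler characteristic and reduced $L^p$ cohomology for coverings of closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed manifold with nonzero Euler characteristic. By Atiyah's $L^2$ index theorem, the universal cover of $M$ has nonzero reduced $L^2$ cohomology. We show that the corresponding statement for reduced $L^p$ cohomology is false for every $p\neq2$ in $(1,\infty)$. In fact, given $1<p_0<2$, we construct a closed manifold with Euler characteristic $-2$ whose universal cover has no reduced $L^p$ cohomology in any degree, for all $1<p\le p_0$ and all the conjugate exponents.

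We also treat the cohomology of groups in degree one, where no neighbourhood of $2$ has to be left out. We construct a finitely generated group with positive first $\ell^2$ Betti number whose first $\ell^p$ cohomology vanishes for all $1<p<2$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $M$ be a closed connected Riemannian manifold and $\widetilde M$ its universal cover. For $1<p<\infty$, the reduced $L^p$ cohomology of $\widetilde M$ in degree $k$ is
\[
\Hb^k_p(\widetilde M)=\{\omega\in L^p(\Lambda^kT^*\widetilde M):d\omega=0\}\big/\,\overline{dC_c^\infty(\Lambda^{k-1}T^*\widetilde M)},
\]
the closure being taken in $L^p$. When $p=2$ these spaces have von Neumann dimensions $b_k^{(2)}(M)$, and Atiyah \cite{At} proved that the alternating sum of these numbers is $\chi(M)$. Hence the implication
\begin{equation}\label{imp}
\chi(M)\neq0\quad\Longrightarrow\quad \Hb^k_p(\widetilde M)\neq0\ \text{ for some }k
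\end{equation}
is true for $p=2$. The question studied here is whether it is true for any other $p$.

This question belongs to the problem, going back to Gromov \cite[Section 8]{G1}, \cite{G2}, of finding out how much of the $L^2$ theory survives for $p\neq2$, although we have not seen it stated in exactly this form. Partial substitutes for the von Neumann dimension have been constructed by Gournay \cite{Go} and Hayes \cite{Ha}, but they do not decide it. For amenable fundamental groups \eqref{imp} holds for all $p$, because by \cite[Theorem 6.37]{Lu} there are then a finitely supported cycle and a finitely supported cocycle which pair nontrivially. For real hyperbolic $n$-space, the reduced cohomology in degree $k$, $1\le k\le n-1$, is nonzero exactly when
\[
\frac{n-1}{k}<p<\frac{n-1}{k-1}
\]
(see \cite{Pa2}). So a closed hyperbolic manifold of even dimension satisfies \eqref{imp} except at the finitely many rational exponents where the cohomology passes from one degree to the next. One might expect exceptions always to be isolated in this way. As there are only countably many homotopy types of closed manifolds, \eqref{imp} would then hold for all $M$ as soon as $p$ avoids a certain countable set. Our main purpose is to show that, on the contrary, $2$ is the only such exponent.

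\bigskip

The mechanism can be described for a single convolution operator $T:\ell^p(G)^2\to\ell^p(G)$ on a group $G$. For $p=2$ such an operator has a kernel, for reasons of dimension. Suppose however that each input value is sent to $N$ outputs, that each output receives $P$ inputs, and that the incidence graph is a tree. Copying a value $N$ times multiplies its $\ell^p$ norm by $N^{1/p}$, while adding $P$ values costs at most $P^{1-1/p}$. If $p<2$, the first effect can dominate even when $P$ is much larger than $N$, and the operator is then bounded below. But such an operator has a cokernel, so the cohomology has only moved up by one degree, as it does on hyperbolic space.

To remove the kernel and the reduced cokernel together, we use an operator with two factorizations,
\begin{equation}\label{two}
T=(1-t)^rJ=J_0\,(1-t)^r .
\end{equation}
Here $t\in G$ has infinite order, $J$ is injective for the reason just given, and $J_0$ is surjective. Since $1-t$ is injective with dense range, so is $T$. The identity \eqref{two} comes from relations $ata^{-1}=t^L$ of Baumslag--Solitar type. It does not involve $p$, and this is why we obtain a whole interval of exponents.

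Writing $p'$ for the exponent conjugate to $p$, we shall prove

\begin{theorem}\label{main}
Let $1<p_0<2$ and let $n\ge10$ be even. There is a closed oriented smooth $n$-manifold $M$, with torsion-free fundamental group and $\chi(M)=-2$, such that
\[
\Hb^k_p(\widetilde M)=0\quad\text{for all $k$ and all }p\in(1,p_0]\cup[p_0',\infty).
\]
In particular, \eqref{imp} holds for all closed manifolds if and only if $p=2$.
\end{theorem}

The manifold depends on $p_0$. Our second result shows that a positive $\ell^2$ Betti number can also disappear immediately below $p=2$, if one works with finitely generated groups. For a non-amenable group $\Lambda$, the set of $p$ such that $H^1(\Lambda,\ell^p(\Lambda))\neq0$ is empty or a half-line. Its endpoint is an invariant closely related to conformal dimension; see \cite{BMV}, \cite{BK}. For cocompact real hyperbolic lattices the half-line is open, and we know of no earlier example in which it contains an endpoint larger than $1$.

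\begin{theorem}\label{group}
There is a finitely generated non-amenable group $\Lambda$ such that, for $1<p<\infty$, one has $H^1(\Lambda,\ell^p(\Lambda))\neq0$ if and only if $p\ge2$. In particular $b_1^{(2)}(\Lambda)>0$.
\end{theorem}

Section~\ref{cell} collects the facts about cellular $\ell^p$ cohomology that we use. The operator $T$ is constructed in section~\ref{op}. Poincar\'e duality forces us to handle $p$ and $p'$ together, and this is done in section~\ref{cx} by combining $T$ with its adjoint. In section~\ref{mfd} we prove Theorem~\ref{main} and draw some consequences for harmonic forms. Section~\ref{deg1}, which can be read independently, contains the proof of Theorem~\ref{group}. We end with some questions that our methods leave open.

\section{Cellular $\ell^p$ cohomology}\label{cell}

Let $X$ be a finite connected CW complex with fundamental group $\Gamma$, acting on $\widetilde X$ on the right. The cellular chain complex $C_*(\widetilde X)$ consists of finitely generated free $\ZZ\Gamma$-modules. The $p$-summable cochains therefore form a complex of spaces $\ell^p(\Gamma)^{m}$, whose differentials are left convolutions by matrices over $\ZZ\Gamma$. We put $\Hb^k_p(\widetilde X)=\ker d^k/\,\overline{\operatorname{im}d^{k-1}}$. A complex of Banach spaces will be called \emph{weakly acyclic} if all these quotients vanish.

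We use the following standard facts.
\begin{enumerate}
\item[(a)] If $X$ is a smooth triangulation of a closed manifold, the cellular definition agrees with the one in the introduction (\cite{Do} for $p=2$; \cite{GKS}, \cite{Pa1} in general).
\item[(b)] The space $\Hb^k_p(\widetilde X)$ is a homotopy invariant of $X$, because chain maps and chain homotopies over $\ZZ\Gamma$ are bounded on $\ell^p$. It is unchanged by attaching cells of dimension at least $\max(k+2,3)$.
\item[(c)] A complex of reflexive spaces is weakly acyclic if and only if its dual complex is, as one sees by taking annihilators. The same argument, combined with Poincar\'e duality over $\ZZ\Gamma$, shows that for a closed oriented $n$-manifold $\Hb^k_p(\widetilde M)=0$ if and only if $\Hb^{n-k}_{p'}(\widetilde M)=0$.
\end{enumerate}

The next lemma is the usual averaging argument, which also gives the vanishing theorems for groups with infinite centre in \cite{G1}, \cite{Ka}.

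\begin{lemma}\label{cesaro}
Let $1<p<\infty$.
\begin{enumerate}
\item[(i)] There are polynomials $Q_j$ such that, for every element $s$ of infinite order in a group $\Gamma$ and every $r\ge1$, the operators $(1-s)^rQ_j(s)^r$ converge strongly to $\Id$ on $\ell^p(\Gamma)$. In particular $(1-s)^r$ is injective with dense range.
\item[(ii)] If $K$ is a finite connected complex, the $\ell^p$ cochain complex of the universal cover of $K\times S^1$ is weakly acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
The average $E_j=(1+s+\dots+s^{j-1})/j$ is a contraction, and it sends a Dirac mass to a function of norm $j^{-1/p'}$. Hence $E_j\to0$ strongly. Defining $Q_j$ by $1-E_j=(1-s)Q_j(s)$ gives (i).

For (ii), let $s$ generate $\pi_1(S^1)$. With suitable orientations, a cochain on $\widetilde K\times\RR$ is a pair $(\alpha,\beta)$, and
\[
d(\alpha,\beta)=(d_K\alpha,\ (1-s)\alpha-d_K\beta),
\]
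where $d_K$ commutes with $s$. If $(\alpha,\beta)$ is a cocycle, then $d(Q_j(s)\beta,0)=(1-s)Q_j(s)(\alpha,\beta)$, which tends to $(\alpha,\beta)$.
\end{proof}

\emph{Notation.} A group acts on its $\ell^p$ space by $(gf)(h)=f(g^{-1}h)$, and elements of the group ring act accordingly. The adjoint $A^*$ of a matrix $A$ over $\ZZ\Gamma$ is obtained by transposing and replacing each $g$ by $g^{-1}$. Both $A$ and $A^*$ act on $\ell^p$ for every $p$. Direct sums carry the $\ell^p$ norm.

\section{Construction of the operator}\label{op}

We begin with the estimate on trees described in the introduction. It is a simple vector-valued relative of the restricted isometry property of expanders, proved in \cite{BGIKS} for $p=1$ and in \cite{GMM} for $p<2$. The same competition between two degrees determines the critical exponents of polygonal complexes in \cite{BK}.

\begin{lemma}\label{tree}
Consider a countable bipartite forest with vertex set $V\sqcup W$, in which each $v\in V$ has $N$ neighbours and each $w\in W$ has between $1$ and $P$ neighbours. Suppose that each vertex carries a Banach space, and each edge $vw$ an operator $K_{vw}:E_v\to E_w$ with
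\[
m\|\xi\|\le\|K_{vw}\xi\|\le m'\|\xi\| .
\]
Put $(Kx)_w=\sum_{v\sim w}K_{vw}x_v$. Then, for $x$ in the $\ell^p$ sum of the $E_v$,
\[
\|Kx\|_p\ge\big(m(N-1)^{1/p}-m'P^{1-1/p}\big)\|x\|_p .
\]
\end{lemma}

\begin{proof}
Root each component at a vertex of $V$, so that every $w\in W$ has a parent. Write $K=K'+K''$, where $(K'x)_w$ is the term coming from the parent of $w$ and $(K''x)_w$ is the sum over its children. Each $v$ has at least $N-1$ children, so $\|K'x\|_p^p\ge m^p(N-1)\|x\|_p^p$. Each $v$ has at most one parent, so H\"older's inequality gives $\|K''x\|_p^p\le (m')^pP^{p-1}\|x\|_p^p$. The triangle inequality finishes the proof.
\end{proof}

Our edge operators will be the subdivision operators for uniform B-splines \cite{LR}. For integers $L,r\ge2$, define numbers $\gamma(i)$, $i\in\ZZ$, and an operator $R$ on $\ell^p(\ZZ)$ by
\begin{equation}\label{R}
(1+t+\dots+t^{L-1})^r=\sum_i\gamma(i)t^i,\qquad (R\xi)(i)=\sum_m\gamma(i-Lm)\xi(m).
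\end{equation}
The following is a discrete form of the classical stability of the B-spline basis \cite{dB}.

\begin{lemma}\label{spline}
For each $r\ge2$ there is $c_r>0$ such that, for all sufficiently large multiples $L$ of $r$ and all $1\le p<\infty$,
\[
c_rL^{r-1}\|\xi\|_p\le\|R\xi\|_p\le L^r\|\xi\|_p .
\]
\end{lemma}

\begin{proof}
The upper bound holds because $\gamma\ge0$ and $\sum\gamma(i)=L^r$. Since $\gamma$ is supported in $[0,rL)$, we have
\begin{equation}\label{local}
(R\xi)(Lm+lL/r)=\sum_{j=0}^{r-1}\gamma(Lj+lL/r)\,\xi(m-j),\qquad 0\le l\le r-1 .
\end{equation}
Expanding $(1-t^L)^r(1-t)^{-r}$ gives
\[
\gamma(Lj+lL/r)=\sum_{i=0}^j(-1)^i\binom ri\binom{L(j-i)+lL/r+r-1}{r-1}.
\]
Therefore, as $L\to\infty$, the number $L^{1-r}\gamma(Lj+lL/r)$ tends to $F_j(l/r)$, where
\[
F_j(\theta)=\frac1{(r-1)!}\sum_{i=0}^j(-1)^i\binom ri(\theta+j-i)^{r-1}.
\]
The polynomials $(\theta+j)^{r-1}$, $0\le j\le r-1$, form a basis of the polynomials of degree less than $r$. The $F_j$ are obtained from them by an invertible triangular matrix, so they too form a basis, and the $r\times r$ matrix $(F_j(l/r))$ is invertible. For large $L$ we can thus solve \eqref{local} and obtain
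\[
c_rL^{r-1}|\xi(m)|\le\max_{0\le l<r}|(R\xi)(Lm+lL/r)| .
\]
Take $p$th powers and sum over $m$.
\end{proof}

We now define the group and the operator. Given integers $L$, $N$ and $r$, let
\begin{equation}\label{G}
G=\ang{\,t,a_1,\dots,a_{2N}\mid a_ita_i^{-1}=t^L,\ 1\le i\le 2N\,}.
\end{equation}
This is a multiple HNN extension of $\ang t\cong\ZZ$, and it is torsion-free. The $a_i$ freely generate a free subgroup, as one sees by killing $t$. In $\ZZ G$ put
\[
S=1+t+\dots+t^{L-1},\qquad A=\sum_{i=1}^Na_i,\qquad B=\sum_{i=N+1}^{2N}a_i ,
\]
and define $J,T:\ell^p(G)^2\to\ell^p(G)$ by
\begin{equation}\label{T}
J(x,y)=(N+1)x-S^r(Ax+By),\qquad T=(1-t)^rJ .
\end{equation}
The relations of $G$ give $a_i(1-t)^r=(1-t^L)^ra_i=(1-t)^rS^ra_i$. Hence
\begin{equation}\label{T2}
T(x,y)=(N+1-A)(1-t)^rx-B(1-t)^ry ,
\end{equation}
which is the second factorization in \eqref{two}.

\begin{proposition}\label{key}
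Let $1<p_0<2$. One can choose $L$, $N$ and $r$ so that
\begin{enumerate}
\item[(i)] $T:\ell^p(G)^2\to\ell^p(G)$ has dense range for $1<p<\infty$;
\item[(ii)] $T$ is injective on $\ell^p(G)^2$ for $1<p\le p_0$;
\item[(iii)] $J^*:\ell^p(G)\to\ell^p(G)^2$ is bounded below for $1<p\le p_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an integer $k$ with $k(1/p_0-1/2)>3/2$. Put $r=k+1$ and $N=L^k$, where $L$ is a large multiple of $r$.

Since $A$ has norm at most $N$ on every $\ell^p$, the operator $N+1-A$ is invertible. So (i) follows from \eqref{T2}, with $y=0$, and Lemma~\ref{cesaro}.

For (ii), we apply Lemma~\ref{tree} to $K(x,y)=S^r(Ax+By)$. Let $W$ be the set of cosets $\ang tg$, and let $V=W\times\{1,2\}$. To each vertex we attach the $\ell^p$ space of its coset, so that the $\ell^p$ sums over $V$ and $W$ are $\ell^p(G)^2$ and $\ell^p(G)$. Join $(\ang tg,1)$ to $\ang ta_ig$ for $i\le N$, and join $(\ang tg,2)$ to $\ang ta_ig$ for $i>N$. This is independent of the representative $g$, because $a_it^mg=t^{Lm}a_ig$.

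The Bass--Serre tree of \eqref{G} has vertex set $W$, with one edge from $\ang tg$ to $\ang ta_ig$ for each coset and each $i$. Our graph is obtained from it by splitting each vertex into three and keeping the same edges, so it is a forest. Each vertex of $V$ has $N$ neighbours. The neighbours of $\ang th\in W$ correspond to the cosets $\ang ta_i^{-1}t^jh$ with $1\le i\le2N$ and $0\le j<L$, so we may take $P=2NL$.

Identify $\ang tg$ and $\ang ta_ig$ with $\ZZ$ by $m\mapsto t^mg$ and $m\mapsto t^ma_ig$. Left translation by $a_i$ becomes $m\mapsto Lm$, and the edge operator $S^ra_i$ becomes the operator $R$ of \eqref{R}. Lemmas~\ref{tree} and~\ref{spline} now show that, for $p\le p_0$, the operator $K$ is bounded below by
\[
c_rL^{r-1}(N-1)^{1/p}-L^r(2NL)^{1-1/p}\ \ge\ N\Big(c_r(L^k-1)^{1/p_0}-\sqrt2\,L^{(k+3)/2}\Big).
\]
By the choice of $k$, the bracket tends to infinity with $L$. We choose $L$ so large that the right hand side is at least $2(N+1)$. If $T(x,y)=0$, then $J(x,y)=0$ by Lemma~\ref{cesaro}, and so
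\[
(N+1)\|x\|_p=\|K(x,y)\|_p\ge2(N+1)\|(x,y)\|_p .
\]
Thus $x=y=0$, which proves (ii).

For (iii), apply Lemma~\ref{tree} to $B^*$, with $V$ and $W$ two copies of $G$ and with $g$ joined to $a_i^{-1}g$ for $i>N$. This graph is a forest because the $a_i$ are free. Hence $B^*$ is bounded below by $(N-1)^{1/p_0}-N^{1/2}$, which is positive for large $L$. Given $f\in\ell^p(G)$, put $z=(S^r)^*f$. Then
\[
J^*f=\big((N+1)f-A^*z,\ -B^*z\big).
\]
The second component controls $\|z\|_p$, and the first then controls $\|f\|_p$.
\end{proof}

\section{A self-dual complex}\label{cx}

The operator $T$ has a kernel on $\ell^2$, and hence on $\ell^p$ for $p\ge2$. For large $p$ it is the adjoint $T^*$ that is injective with dense range. We therefore take the tensor product of the two. Since the ranges involved are not closed, we do not appeal to a K\"unneth formula, and argue directly.

Fix $G$ and $T$ as in Proposition~\ref{key}, and put $\Omega=G\times\{1,2\}$, so that $T$ maps $\ell^p(\Omega)$ to $\ell^p(G)$. For functions of two variables, a subscript $1$ or $2$ indicates the variable in which an operator acts. Operators acting in different variables commute. Let $\mathcal C_p$ be the complex
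\begin{equation}\label{C}
0\to\ell^p(\Omega\times G)\xrightarrow{\ d^0\ }\ell^p(G\times G)\oplus\ell^p(\Omega\times\Omega)\xrightarrow{\ d^1\ }\ell^p(G\times\Omega)\to0,
\end{equation}
where
\[
d^0u=(T_1u,\,T_2^*u),\qquad d^1(\alpha,\beta)=T_2^*\alpha-T_1\beta .
\]
Its terms are sums of $2$, $5$ and $2$ copies of $\ell^p(G\times G)$, and its differentials are matrices over $\ZZ[G\times G]$.

\begin{proposition}\label{acyclic}
The complex $\mathcal C_p$ is weakly acyclic for $p\in(1,p_0]\cup[p_0',\infty)$.
\end{proposition}

\begin{proof}
Suppose first that $p\le p_0$. By Proposition~\ref{key}, applied for each value of the second variable, $T_1$ is injective with dense range. So $d^0$ is injective and $d^1$ has dense range.

It remains to treat the middle degree. Let $T_2^*\alpha=T_1\beta$, and write $s=t^{-1}$, so that $T^*=J^*(1-s)^r$. By Proposition~\ref{key}(iii), the subspace $E=J^*\ell^p(G)$ of $\ell^p(\Omega)$ is closed. Let $\phi\in\ell^{p'}(\Omega)$ annihilate $E$, and put $\beta_\phi(\omega)=\ang{\beta(\omega,\cdot),\phi}$. Then $\beta_\phi\in\ell^p(\Omega)$, and
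\[
(T\beta_\phi)(g)=\ang{(T_1\beta)(g,\cdot),\phi}=\ang{T^*(\alpha(g,\cdot)),\phi}=0
\]
for all $g\in G$. Since $T$ is injective, $\beta_\phi=0$. This holds for every such $\phi$, so $\beta(\omega,\cdot)\in E$ for every $\omega$. As $J^*$ is bounded below, it follows that $\beta=J_2^*v$ for some $v\in\ell^p(\Omega\times G)$.

The cocycle equation now reads $J_2^*\big((1-s_2)^r\alpha-T_1v\big)=0$, whence
\[
T_1v=(1-s_2)^r\alpha .
\]
Put $u_j=Q_j(s_2)^rv$. By Lemma~\ref{cesaro},
\[
T_1u_j=(1-s_2)^rQ_j(s_2)^r\alpha\to\alpha,\qquad
T_2^*u_j=J_2^*(1-s_2)^rQ_j(s_2)^rv\to\beta .
\]
Thus $(\alpha,\beta)$ lies in the closure of the range of $d^0$.

Now let $p\ge p_0'$. The dual of $\mathcal C_p$ is a complex of $\ell^{p'}$ spaces, with differentials
\[
w\mapsto(T_2w,-T_1^*w),\qquad(\alpha,\beta)\mapsto T_1^*\alpha+T_2\beta .
\]
Exchanging the two variables and changing the sign of $\beta$ turns it into $\mathcal C_{p'}$. The result follows from the first case and fact (c).
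\end{proof}

\begin{rem}\label{l2}
On $\ell^2$, the operator $T$ has dense range, and so $T^*$ is injective. The reduced cohomology of $\mathcal C_2$ is therefore concentrated in the middle degree, where it has von Neumann dimension $5-2-2=1$.
\end{rem}

\section{The manifold}\label{mfd}

We realize $\mathcal C_p$ by attaching cells and taking the boundary of a thickening. This procedure is standard in the theory of $L^2$ invariants; compare \cite{FW}, \cite{GLSZ}.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $I=(1,p_0]\cup[p_0',\infty)$ and $\Gamma=G\times G\times\ZZ$. Let
\[
D_4\xrightarrow{\ \partial_4\ }D_3\xrightarrow{\ \partial_3\ }D_2
\]
be the complex of free $\ZZ\Gamma$-modules of ranks $2$, $5$, $2$ with $\partial_3=(d^0)^*$ and $\partial_4=(d^1)^*$. Its $\ell^p$ cochain complex is the $\ell^p$ sum of copies of $\mathcal C_p$ indexed by $\ZZ$. A cocycle in this sum is a limit of cocycles with finitely many nonzero components. So the sum is weakly acyclic for $p\in I$, by Proposition~\ref{acyclic}.

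Let $K$ be a finite $2$-complex with fundamental group $G\times G$, and put $Y=K\times S^1$ and $X_2=Y\vee S^2\vee S^2$. Then $C_*(\widetilde X_2)=C_*(\widetilde Y)\oplus D_2$. The $2$-skeleton of $\widetilde X_2$ is simply connected, so by the Hurewicz theorem each cellular $2$-cycle is represented by a map of $S^2$ into it. We may therefore attach five $3$-cells to $X_2$ with boundaries given by $\partial_3$. This gives a $3$-dimensional complex $X_3$.

The Hurewicz map $\pi_3\to H_3$ of a simply connected space is onto, and $H_3(\widetilde X_3)$ is the group of cellular $3$-cycles. Hence we may attach two $4$-cells with boundaries given by $\partial_4$. We obtain a finite $4$-complex $X$ with fundamental group $\Gamma$ and
\[
C_*(\widetilde X)=C_*(\widetilde Y)\oplus D_* ,\qquad \chi(X)=0+2-5+2=-1 .
\]
By Lemma~\ref{cesaro}(ii), $\Hb^k_p(\widetilde X)=0$ for all $k$ and all $p\in I$.

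Replace $X$ by a homotopy equivalent finite simplicial $4$-complex, and embed it in $\RR^{n+1}$. Let $U$ be a compact smooth regular neighbourhood, and let $M=\partial U$. Since $U$ has odd dimension, $\chi(M)=2\chi(U)=-2$. The manifold $U$ has a decomposition into handles of index at most $4$. Dually, it is obtained from $M$, up to homotopy, by attaching cells of dimension at least $n-3$. Thus $M$ is connected, its fundamental group is the torsion-free group $\Gamma$, and by facts (a) and (b),
\begin{equation}\label{low}
\Hb^k_p(\widetilde M)\cong\Hb^k_p(\widetilde X),\qquad k\le n-5 .
\end{equation}
As $n\ge10$, this proves the vanishing for $k\le n/2$ and $p\in I$. The set $I$ is invariant under $p\mapsto p'$, so fact (c) gives the remaining degrees.

Finally, every $p\ne2$ belongs to $I$ for a suitable $p_0$. This gives the last assertion.
\end{proof}

By Remark~\ref{l2} and \eqref{low} we have $b_3^{(2)}(M)=1$, so $\widetilde M$ carries nonzero $L^2$ harmonic $3$-forms. We record what the theorem says about them. Part (ii) below uses the observation, made for $1$-forms by Carron, Coulhon and Hassell \cite[Section 7]{CCH}, that an $L^p$ bound for the Hodge projector makes the map from $L^2$ to $L^p$ cohomology injective.

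\begin{corollary}\label{harm}
Let $M$ be the manifold constructed above, with any Riemannian metric.
\begin{enumerate}
\item[(i)] For $1<p\le p_0$, every $L^p$ harmonic form on $\widetilde M$ is zero.
\item[(ii)] The orthogonal projector $\Pi$ onto the $L^2$ closure of $dC_c^\infty(\Lambda^2T^*\widetilde M)$ is unbounded in the $L^p$ norm for every $p\in(1,p_0]\cup[p_0',\infty)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Local elliptic estimates are uniform on $\widetilde M$. So a harmonic form in $L^p$ is bounded, and lies in $L^q$ for all $q\ge p$.

In (i), the harmonic form $\omega$ is therefore in $L^2\cap L^{p'}$. Being in $L^2$ on a complete manifold, it is closed and coclosed. By Theorem~\ref{main} it is the $L^p$ limit of forms $d\eta_j$ with $\eta_j\in C_c^\infty$. Hence $\|\omega\|_2^2=\lim\ang{d\eta_j,\omega}=0$.

In (ii) we may assume that $p\ge p_0'$, since $\Pi$ is self-adjoint. Let $\omega$ be a nonzero $L^2$ harmonic $3$-form. It belongs to $L^p$, and so it is again an $L^p$ limit of forms $d\eta_j$. If $\Pi$ were bounded, then $d\eta_j=\Pi(d\eta_j-\omega)$ would tend to zero in $L^p$, a contradiction.
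\end{proof}

\section{The first $\ell^2$ Betti number and $\ell^p$ cohomology}\label{deg1}

We turn to Theorem~\ref{group}. Recall that $H^1(\Lambda,\ell^p(\Lambda))$ is the space of cocycles, that is, of maps $c:\Lambda\to\ell^p(\Lambda)$ with $c(gh)=c(g)+g\,c(h)$, modulo the coboundaries $g\mapsto(1-g)v$. When $\Lambda$ is finitely generated and non-amenable the coboundaries form a closed subspace, so reduced and unreduced cohomology coincide (see \cite{BMV}).

We shall play two known effects against each other. A relation $w^\nu=1$ lowers the first $\ell^2$ Betti number by at most $1/\nu$, however long $w$ is, provided $w$ has order $\nu$ in the quotient. This is due to Peterson and Thom \cite{PT}, and was used by Osin \cite{Os} with infinitely many relations. On the other hand, Mackay \cite{Ma} showed that a few long random relators give groups of conformal dimension close to $2$, which suggests that long relators destroy $\ell^p$ cohomology for $p<2$.

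Let $H=H_1\times H_2$ be the product of two free groups of rank two. For $i\ge1$ put $\nu_i=3^{i+3}$ and $L_i=\nu_i^{\,i}$. Choose elements $h_{i,j}\in H\setminus\{1\}$, for $i\ge1$ and $j\in\ZZ/L_i\ZZ$, all distinct. In the free product $F=H*\ang x$, with $x$ of infinite order, set
\[
w_i=xh_{i,1}\,xh_{i,2}\cdots xh_{i,L_i},\qquad \rho_i=w_i^{\nu_i}.
\]
Let $\Lambda$ be the quotient of $F$ by the normal closure of the $\rho_i$. The word $\rho_i$ has $|\rho_i|=2\nu_iL_i$ syllables. We shall need its subwords
\[
\sigma_i(j,l)=xh_{i,j+1}\cdots xh_{i,j+l},\qquad j\in\ZZ/L_i\ZZ,\quad 1\le l<\nu_iL_i/2 .
\]

\begin{lemma}\label{sc}
The group $H$ embeds in $\Lambda$. For each $i$, the elements $\sigma_i(j,l)$ are nontrivial and pairwise distinct in $\Lambda$. In particular $w_i$ has order $\nu_i$.
\end{lemma}

\begin{proof}
We use small cancellation theory over free products \cite[Section V.9]{LS}. An element of the symmetrized set generated by the $\rho_i$ is determined by its first three syllables. Indeed, the second and third are $x^{\epsilon}$ and $h_{i,j}^{\epsilon}$ in some order, and these determine the sign $\epsilon$, the relator, and the position in it modulo the period. So pieces have at most three syllables, and the condition $C'(1/12)$ holds.

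Greendlinger's lemma \cite[Theorem V.9.3]{LS} then has the following consequence. The normal form of any nontrivial element of the kernel of $F\to\Lambda$ contains a run of more than $\frac23|\rho_k|$ consecutive syllables of a cyclic permutation of $\rho_k^{\pm1}$, for some $k$. In particular $H$ embeds.

Let $\sigma\neq\sigma'$ be two of the words $\sigma_i(j,l)$. If they have the same last syllable, then one is a suffix of the other, and $\sigma\sigma'^{-1}$ is a word of the same family or the inverse of one. Otherwise the normal form of $\sigma\sigma'^{-1}$ is obtained by merging the two last syllables. The letter $x$ then has exponent $1$ before the merged syllable and $-1$ after it.

In a run taken from a relator, all exponents of $x$ have the same sign. So such a run inside $\sigma$ or $\sigma\sigma'^{-1}$ has fewer than $\frac12|\rho_i|$ syllables. If it has more than four syllables, it contains some $(xh_{i,j}x)^{\pm1}$, which forces $k=i$. Hence neither $\sigma$ nor $\sigma\sigma'^{-1}$ lies in the kernel.

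The last assertion follows because $w_i^m=\sigma_i(0,mL_i)$ for $1\le m<\nu_i/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{group}]
The group $\Lambda$ has five generators, and it is non-amenable because it contains $H$. Let $1<p<\infty$.

We first check that each cohomology class has exactly one representative vanishing on $H$. Let $c$ be a cocycle. For $s\in H_1$ and $h\in H_2$, the relation $sh=hs$ gives
\begin{equation}\label{comm}
(1-s)c(h)=(1-h)c(s).
\end{equation}
Let $\mu$ and $\bar c$ be the averages of $s$ and of $c(s)$ over the generators of $H_1$ and their inverses. By Kesten's theorem and interpolation, $\mu$ has norm less than $1$ on $\ell^p(\Lambda)$. Averaging \eqref{comm} gives $c(h)=(1-h)(1-\mu)^{-1}\bar c$ for $h\in H_2$. After subtracting a coboundary, $c$ therefore vanishes on $H_2$. By \eqref{comm}, each $c(s)$ is then invariant under the infinite group $H_2$, and hence is zero. Uniqueness holds because $\ell^p(\Lambda)$ has no nonzero $H$-invariant vector.

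A cocycle of $F$ with values in $\ell^p(\Lambda)$ that vanishes on $H$ is given by an arbitrary vector $\xi=c(x)$. It descends to $\Lambda$ exactly when $c(\rho_i)=0$ for all $i$. Put $u_{i,k}=xh_{i,1}\cdots xh_{i,k}$, with $u_{i,0}=1$. In $\Lambda$ this element depends only on $k$ modulo $\nu_iL_i$. The cocycle identity gives $c(\rho_i)=\Theta_i\xi$, where
\begin{equation}\label{theta}
\Theta_i=\sum_{k=0}^{\nu_iL_i-1}u_{i,k}=(1+w_i+\dots+w_i^{\nu_i-1})\sum_{k=0}^{L_i-1}u_{i,k}.
\end{equation}
Consequently
\begin{equation}\label{H1}
H^1(\Lambda,\ell^p(\Lambda))\cong\{\xi\in\ell^p(\Lambda):\Theta_i\xi=0\text{ for all }i\}.
\end{equation}

Take $p=2$. By Lemma~\ref{sc}, the average of the powers of $w_i$ is a projection of trace $1/\nu_i$. By \eqref{theta}, the range of $\Theta_i$ is contained in the range of this projection. So $\ker\Theta_i$ has von Neumann dimension at least $1-1/\nu_i$, and the space \eqref{H1} has dimension at least $1-\sum_i1/\nu_i=53/54$. Since $\ell^2\subset\ell^p$ for $p\ge2$, the space \eqref{H1} is nonzero for all $p\ge2$.

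Now let $p<2$, and let $\xi$ belong to \eqref{H1}. We have
\[
u_{i,j}^{-1}u_{i,j+l}=\sigma_i(j,l),\qquad u_{i,j}^{-1}u_{i,j-l}=\sigma_i(j-l,l)^{-1}.
\]
Multiply the equation $\Theta_i\xi=0$ by $u_{i,j}^{-1}$ and sum over $0\le j<L_i$. Since $\nu_iL_i$ is odd, the result is
\[
L_i\,\xi+\sum_{j\in\ZZ/L_i\ZZ}\ \sum_{1\le l<\nu_iL_i/2}\big(\sigma_i(j,l)+\sigma_i(j,l)^{-1}\big)\xi=0 .
\]
There are fewer than $\nu_iL_i^2=L_i^{2+1/i}$ pairs $(j,l)$, and by Lemma~\ref{sc} they give distinct elements of $\Lambda$. Evaluating at a point and using H\"older's inequality, we obtain
\[
\|\xi\|_\infty\le2L_i^{(2+1/i)/p'-1}\|\xi\|_p .
\]
Because $p'>2$, the right hand side tends to zero as $i\to\infty$. Hence $\xi=0$.
\end{proof}

\section{Concluding remarks and open problems}\label{conc}

Theorem~\ref{main} concerns reduced cohomology only. The unreduced $L^p$ cohomology of our manifolds is nonzero in degree $4$. Indeed, by \eqref{T} and \eqref{T2}, the range of $d^1$ lies in the sum of the ranges of $1-t_1$ and $1-t_2$, and this is a proper subspace because $t_1$ and $t_2$ generate an amenable group.

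The number of generators of $G$ tends to infinity as $p_0\to2$, so the construction does not give one manifold that works for all $p\ne2$. The group of Theorem~\ref{group} does reach the exponent $2$, but its definition uses infinitely many relations and torsion of unbounded order.

\begin{openproblem}
Let $M$ be a closed manifold with $b_k^{(2)}(M)>0$. Is $\Hb^k_p(\widetilde M)$ nonzero for all $p$ in some neighbourhood of $2$ depending on $M$? In particular, can the group in Theorem~\ref{group} be finitely presented?
\end{openproblem}

Our manifolds are far from aspherical, since the complex \eqref{C} is carried by cells attached along spheres. We have also made no effort to lower their dimension.

\begin{openproblem}
Can \eqref{imp} fail on an interval of exponents for a closed aspherical manifold? Can it do so for a closed $4$-manifold?
\end{openproblem}

\end{document}
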